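# Histogram estimates of mixing coefficients are universally consistent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarantees for learning from time series are usually stated in terms of mixing coefficients, which are rarely known. Existing estimators of an individual coefficient have been shown to converge only under assumptions on the mixing that they are meant to measure. We show that no such assumption is needed. For every stationary ergodic process on a standard Borel space, the histogram estimator of the $\beta$-mixing coefficient converges almost surely at every lag. It suffices that the bins become fine, the blocks become long, and the number of cells is $o(n)$. For regular grids these three conditions are also necessary. With more slowly growing histograms, we obtain the same universal consistency for the $\alpha$-, $\phi$- and $\rho$-mixing coefficients. The intermediate step is a dichotomy: either the coefficient has its largest possible value, or the histogram converges in total variation. Examples show that neither a rate of convergence nor uniformity in the lag can be added.

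## 1. Introduction

A long time series is useful only to the extent that its distant parts carry separate information. Ergodicity says that averages eventually settle, but it does not say when. Mixing coefficients supply the missing quantity by measuring how far the past is from being independent of the future after a gap of $a$ steps [3, 6]. The coefficient $\beta(a)$, which measures this in total variation, is especially convenient, since it lets one transfer results for independent samples to dependent ones [20]. To use those results one has to know the coefficient, and so one would like to estimate it from the series itself.

There is an apparent circularity here. The coefficient involves the whole past and the whole future, so an estimator must examine longer and longer blocks. Controlling the frequencies of such blocks seems to require knowing already that the process mixes, and how quickly.

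Earlier work makes assumptions of this kind. McDonald, Shalizi and Schervish [12] introduced the histogram estimator of $\beta(a)$. Their main theorem asserts convergence in probability for $\beta$-mixing processes with smooth densities. Khaleghi and Lugosi [10] dispensed with densities. They gave strongly consistent estimators of $\sum_a\alpha(a)$ and $\sum_a\beta(a)$ for all real-valued stationary ergodic processes, and of the individual coefficients when the corresponding sum is finite. Yao [19] recently did the same for $\phi$-mixing, and again obtained individual coefficients only under summability. For Markov chains, rates and lower bounds are available under further conditions [7, 9, 18]. Nobel [14] treated the related problem of testing polynomial rates of decay.

We remove the assumptions on mixing altogether. The estimator of [12] is strongly consistent for every stationary ergodic process, whether it mixes quickly, slowly or not at all, and we determine exactly which regular grids have this property. We also give universally consistent estimators of $\alpha(a)$, $\phi(a)$ and $\rho(a)$.

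The circularity is broken as follows. By the ergodic theorem, the estimator cannot be too small in the limit. This settles the case $\beta(a)=1$, since the estimator never exceeds one. If instead $\beta(a)<1$, that inequality alone forces the histogram to converge in total variation. A similar division into cases is used for the sums in [10, 19], where finiteness of the sum provides a variance bound. Here we must do without any decay of the coefficients.

Two classical results are close to our argument for $\beta$. Berbee [2] proved that for ergodic processes $\beta(a)\to1-1/p$ for some $p\in\{1,2,\dots,\infty\}$. We use a zero–one law that is implicit in his theorem, and include a short proof. Marton and Shields [11] proved almost sure total variation convergence of growing block frequencies for $\beta$-mixing processes on a fixed finite alphabet. Consistency of the estimator in that special case can be deduced from their theorem.

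Section 2 defines the estimators and states the main results. Section 3 establishes convergence of the histogram, and Section 4 deduces consistency. Section 5 gives the examples that limit further improvement, and Section 6 lists what remains open.

## 2. The estimators and their consistency

Let $\mathbf X=(X_t)_{t\in\mathbb Z}$ be a stationary process with values in a standard Borel space $S$. We work on its path space, with shift $T$, so that $X_t\circ T=X_{t+1}$. The block $\mathbf X_{i:j}=(X_i,\dots,X_j)$ has law $\mathbb P_{i:j}$ and generates the $\sigma$-field $\sigma_{i:j}$. We put $\mathcal F_t=\sigma_{-\infty:t}$.

For a finite signed measure, $\|\cdot\|$ denotes half the mass of its absolute value. Thus $\|P-Q\|=\sup_B|P(B)-Q(B)|$ for probability measures. Measures on finite sets are identified with vectors.

### 2.1 Definitions

**Definition 1 (Mixing coefficients).** For $a\ge1$, let $\mathbb P_{-\infty:0,\,a:\infty}$ be the joint law of $\mathbf X_{-\infty:0}$ and $\mathbf X_{a:\infty}$. Then
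$$\beta(a)=\|\mathbb P_{-\infty:0,\,a:\infty}-\mathbb P_{-\infty:0}\otimes\mathbb P_{a:\infty}\|,$$
$$\alpha(a)=\sup|\mathbb P(A\cap B)-\mathbb P(A)\mathbb P(B)|,\qquad \phi(a)=\sup|\mathbb P(B\mid A)-\mathbb P(B)|,\qquad \rho(a)=\sup\operatorname{Corr}(f,g).$$
Here $A$ and $f$ are $\sigma_{-\infty:0}$-measurable, $B$ and $g$ are $\sigma_{a:\infty}$-measurable, $\mathbb P(A)>0$, and $f,g\in L^2$. The correlation with a constant is zero. The process is *$\beta$-mixing* if $\beta(a)\to0$.

All four sequences are nonincreasing. They satisfy $\alpha\le1/4$, $\beta\le\phi\le1$ and $\rho\le1$ [3].

At sample size $n$ we use a deterministic measurable partition $\Pi_n$ of $S$ into $K_n\ge2$ bins.

**Definition 2 (Resolving partitions).** The sequence $(\Pi_n)$ is *resolving* if the following holds for every probability measure $\nu$ on $S$, every measurable $B$ and every $\epsilon>0$. There is a set $R$ with $\nu(R)<\epsilon$ such that, for all large $n$, some union of bins of $\Pi_n$ agrees with $B$ outside $R$.

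Nested partitions that generate the $\sigma$-field of $S$ are resolving. So are grids on $[0,1]^q$ whose bin widths tend to zero, nested or not. To see this, take compact subsets of $B$ and $B^c$ that together carry most of $\nu$. Eventually no bin meets both.

### 2.2 Building the estimators

Fix a lag $a$ and a block length $d=d_n$, and let $[x]$ be the bin of $\Pi_n$ containing $x$. Define
$$U_t=([X_{t-d+1}],\dots,[X_t]),\qquad V_t=([X_{t+a}],\dots,[X_{t+a+d-1}]),\qquad W_t=(U_t,V_t).$$
The word $W_t$ takes values in a set of
$$N_n=K_n^{2d_n}$$
cells. It is determined by the sample $\mathbf X_{1:n}$ when $t\in I_n=\{d,\dots,n-a-d+1\}$. Let $Q_n$ be the law of $W_0$, and let
$$\widehat Q_n=\frac1{|I_n|}\sum_{t\in I_n}\delta_{W_t}$$
be the histogram.

For a law $Q$ on a product of two finite sets, with marginals $Q^-$ and $Q^+$, and for $0<\tau\le1$, put
$$\beta(Q)=\|Q-Q^-\otimes Q^+\|,\qquad \alpha(Q)=\max_{A,B}|Q(A\times B)-Q^-(A)Q^+(B)|,$$
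$$\phi_\tau(Q)=\max_{A,B:\ Q^-(A)\ge\tau}\left|\frac{Q(A\times B)}{Q^-(A)}-Q^+(B)\right|,\qquad \rho_\tau(Q)=\max_{|f|,|g|\le1}\frac{\operatorname{Cov}_Q(f,g)}{\sqrt{(\operatorname{Var}_Qf+\tau)(\operatorname{Var}_Qg+\tau)}}.$$
In the last expression $f$ depends on the first coordinate and $g$ on the second. The cutoff in $\phi_\tau$ is taken from Yao [19].

With $\tau_n=1/\log n$, our estimators are
$$\widehat\beta_n(a)=\beta(\widehat Q_n),\quad \widehat\alpha_n(a)=\alpha(\widehat Q_n),\quad \widehat\phi_n(a)=\phi_{\tau_n}(\widehat Q_n),\quad \widehat\rho_n(a)=\rho_{\tau_n}(\widehat Q_n).$$
They are set to their largest possible values if $I_n$ is empty. The first is the estimator of [12], up to boundary terms of order $(a+d)/n$. The triangle inequality gives
$$|\beta(Q)-\beta(Q')|\le3\|Q-Q'\|,\qquad|\alpha(Q)-\alpha(Q')|\le3\|Q-Q'\|.\tag{1}$$

### 2.3 Assumptions and main results

We assume only stationarity and ergodicity of the data. All other conditions concern choices made by the statistician.

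**Theorem 3.**

**(a)** Suppose that $(\Pi_n)$ is resolving, $d_n\to\infty$ and $N_n/n\to0$. Then for every stationary ergodic process and every $a\ge1$,
$$\widehat\beta_n(a)\longrightarrow\beta(a)\quad\text{almost surely}.$$
If the process is $\beta$-mixing, then also $\sup_{a\ge1}\big|\min_{b\le a}\widehat\beta_n(b)-\beta(a)\big|\to0$ almost surely.

**(b)** Let $\Pi_n$ be the grid of cubes of side $h_n\in\{1/2,1/3,\dots\}$ in $[0,1]^q$, and let $d_n\le n/4$ for large $n$. If $\widehat\beta_n(1)\to\beta(1)$ in probability for every $\beta$-mixing process, then
$$h_n\to0,\qquad d_n\to\infty,\qquad nh_n^{2qd_n}\to\infty.\tag{2}$$

For these grids, then, (2) is necessary and sufficient for universal consistency, weak or strong. The other coefficients can be estimated in the same generality.

**Theorem 4.** Suppose that $(\Pi_n)$ is resolving and $d_n\to\infty$. The following hold almost surely, for every stationary ergodic process and every $a\ge1$.

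**(a)** If $N_n=o(n/\log^3n)$, then $\widehat\phi_n(a)\to\phi(a)$.

**(b)** If the partitions are nested, $d_n$ is nondecreasing and $\log N_n=o(\log n)$, then $\widehat\alpha_n(a)\to\alpha(a)$ and $\widehat\rho_n(a)\to\rho(a)$.

**Remarks on tuning.** One choice serves for all four coefficients. Embed $S$ measurably in $[0,1]$, take $d_n=\lceil(\log n)^{1/3}\rceil$, and use $2^{d_n}$ dyadic intervals as bins.

For real-valued data, the conditions in [12] include $d_nh_n\to0$ and $nh_n^{d_n}\to\infty$. Theorem 3 shows that the first is unnecessary. When a common bandwidth is used, the second has to be strengthened to $nh_n^{2d_n}\to\infty$.

**Remarks on the sampling model.** If $\mathbf X$ is stationary but not ergodic, the estimators converge to the coefficients of the ergodic component that was sampled.

Shifting the sample by one step changes $\widehat Q_n$ by at most $1/|I_n|$. By (1), the event $\{\widehat\beta_n(a)\to\beta(a)\}$ is therefore shift-invariant. For a positive Harris recurrent Markov chain, such an event has the same probability under every initial distribution [13, Chapter 17]. So Theorem 3(a) also applies to such a chain started from an arbitrary point, as in Markov chain Monte Carlo.

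## 3. Total variation convergence of histograms

Throughout this section the lag $a$ is fixed, and the partitions need not be resolving.

### 3.1 When some $\beta$-coefficient is less than one

**Theorem 5.** Suppose that $\mathbf X$ is ergodic and $\beta(m_0)<1$ for some $m_0$. If $N_n/n\to0$, then $\|\widehat Q_n-Q_n\|\to0$ almost surely.

Blocking arguments compare the data with an independent sequence and pay for every block. We instead compare the histogram with an average of forecasts made from the past. The first lemma bounds the difference for an arbitrary process. Its proof derives a martingale inequality from a deterministic one, in the manner of [16].

**Lemma 6.** Let $L\le n/2$ be a positive integer, and let $Z_1,\dots,Z_n$ be random probability vectors on a finite set. Suppose that $Z_t$ is $\mathcal F_{t+L}$-measurable and $Z_t(w)\le c_w$, where the $c_w$ are positive constants with sum $C$. Then with probability at least $1-n^{-2}$,
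$$\Big\|\frac1n\sum_{t=1}^n\big(Z_t-\mathbb E[Z_t\mid\mathcal F_t]\big)\Big\|\le\sqrt{\frac{2CL}n}+\sqrt{\frac{3L\log n}n}.$$

*Proof.* Fix a residue class modulo $L$. It contains $J\ge n/(2L)$ of the summands, and these form a martingale difference sequence $\xi_1,\dots,\xi_J$. Let $M_j=\xi_1+\dots+\xi_j$. We have $|\xi_j(w)|\le c_w$ and $\sum_w|\xi_j(w)|\le2$, so $\sum_w\xi_j(w)^2/c_w\le2$.

For $s>0$ define
$$\Phi(y)=\sum_w\sqrt{s^2c_w^2+y_w^2}.$$
The $w$th summand has first derivative in $[-1,1]$ and second derivative at most $1/(sc_w)$. Taylor's theorem gives
$$\Phi(M_j)\le\Phi(M_{j-1})+\langle\nabla\Phi(M_{j-1}),\xi_j\rangle+1/s.$$
Sum over $j$, use $\Phi(0)=sC$, and take $s=\sqrt{J/C}$. This yields
$$2\|M_J\|\le\Phi(M_J)\le2\sqrt{CJ}+\sum_{j=1}^J\langle\nabla\Phi(M_{j-1}),\xi_j\rangle.$$
The last sum is a martingale. Given the past, each increment lies in an interval of length $2$, because the $Z_t$ are probability vectors. By the Azuma–Hoeffding inequality,
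$$\mathbb P\big(\|M_J\|/J>\sqrt{C/J}+x\big)\le e^{-2Jx^2}.$$
For $x=\sqrt{3L\log n/n}$ this is at most $n^{-3}$. Take a union bound over the $L$ classes, and note that the full average is a convex combination of the class averages. ∎

The second lemma shows that the average forecast is close to the truth. Let $\mu$ be the law of $\mathbf X_{1:\infty}$. Let $\pi_0^m$ be a regular conditional law of $\mathbf X_{m:\infty}$ given $\mathcal F_0$, and put $\pi_t^m=\pi_0^m\circ T^t$. We regard all of these as measures on $S^{\mathbb N}$.

**Lemma 7.** Suppose that $\mathbf X$ is ergodic and $\beta(m_0)<1$ for some $m_0$. There are constants $\eta_m\to0$ such that, for every $m$,
$$\limsup_{n\to\infty}\Big\|\frac1n\sum_{t=1}^n\pi_t^m-\mu\Big\|\le\eta_m\quad\text{almost surely}.$$

*Proof.* For $s<t$, take the Lebesgue decomposition of the law of $(\mathbf X_{-\infty:s},\mathbf X_{t:\infty})$ with respect to the product $\lambda_{s,t}$ of its marginals. Let $\eta_{t-s}$ be the mass of the singular part. Choose a $\lambda_{s,t}$-null set $\mathcal N_{s,t}$ carrying that part, depending only on $t-s$ up to translation. Let $H_{s,t}$ be the event that the pair lies in $\mathcal N_{s,t}$. Then
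$$\mathbb P(H_{s,t})=\eta_{t-s}\le\beta(t-s).$$

We first show that $\eta_m\to0$. If $s'\le s<t\le t'$, deleting coordinates maps $\lambda_{s,t}$ to $\lambda_{s',t'}$. The preimage of $\mathcal N_{s',t'}$ is therefore $\lambda_{s,t}$-null, and receives no mass from the absolutely continuous part. Hence $H_{s',t'}\subseteq H_{s,t}$ up to a null set. It follows that the shift-invariant event $\bigcap_{s<t}H_{s,t}$ has probability $\lim_m\eta_m\le\beta(m_0)<1$. By ergodicity this probability is zero.

Now fix $m$, and let $f(x,y)$ be the density of the absolutely continuous part with respect to $\mathbb P_{-\infty:0}\otimes\mu$. Put
$$g_t=f(\mathbf X_{-\infty:t},\cdot),\qquad g=\int f(x,\cdot)\,d\mathbb P_{-\infty:0}(x).$$
Then $\pi_t^m\ge g_t\mu$ almost surely. Also $g\le1$ almost everywhere and $\int g\,d\mu=1-\eta_m$.

The averages $\bar g_n=n^{-1}\sum_{t=1}^ng_t$ converge to $g$ in $L^1(\mu)$ almost surely. To see this, approximate $f$ in $L^1$ by a finite sum $\sum_iu_i(x)v_i(y)$. Then apply the ergodic theorem to each $u_i$ and to the $L^1(\mu)$ norm of the remainder.

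Since $n^{-1}\sum_t\pi_t^m$ is a probability measure dominating $\bar g_n\mu$,
$$\Big\|\frac1n\sum_{t=1}^n\pi_t^m-\mu\Big\|\le\int(1-\bar g_n)_+\,d\mu\longrightarrow\int(1-g)\,d\mu=\eta_m.\qquad∎$$

Applying Lemma 6 directly to $\delta_{W_t}$ would require $d_nN_n=o(n)$. To remove the factor $d_n$, we use the fact that few words can recur quickly.

*Proof of Theorem 5.* Fix $m$, and write $d,K,N$ for $d_n,K_n,N_n$. Put $b=\lfloor d/2\rfloor+1$, $L=m+a+3d$, and
$$Z_t=\frac1b\sum_{i=0}^{b-1}\delta_{W_{t+m+d-1+i}}.$$
Then $Z_t$ is $\mathcal F_{t+L}$-measurable. It has the form $z(\mathbf X_{t+m:\infty})$ with $\int z\,d\mu=Q_n$. Since $\mathbb E[Z_t\mid\mathcal F_t]=\int z\,d\pi_t^m$,
$$\Big\|\frac1n\sum_{t=1}^n\mathbb E[Z_t\mid\mathcal F_t]-Q_n\Big\|\le\Big\|\frac1n\sum_{t=1}^n\pi_t^m-\mu\Big\|.$$
Counting boundary terms gives $\|\widehat Q_n-n^{-1}\sum_{t=1}^nZ_t\|\le2L/n$.

If a cell $w=(u,v)$ occurs twice among $b$ consecutive words, then $u$ has a period $r\le d/2$. The number of cells with this property is at most
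$$K^d\sum_{r\le d/2}K^r\le2K^{3d/2}\le2N\,2^{-d/2}\le3N/d.$$
We may take $c_w=1$ for these cells and $c_w=1/b\le2/d$ for all others. Thus $C\le5N/d$.

Since $4^d\le N=o(n)$, we have $L=O(\log n)$. By Lemma 6 and the Borel–Cantelli lemma, almost surely for all large $n$,
$$\|\widehat Q_n-Q_n\|\le\Big\|\frac1n\sum_{t=1}^n\pi_t^m-\mu\Big\|+\sqrt{\frac{10(m+a+3)N}n}+\sqrt{\frac{3L\log n}n}+\frac{2L}n.$$
The last three terms tend to zero. By Lemma 7 the upper limit is at most $\eta_m$, and we let $m\to\infty$. ∎

### 3.2 When some $\alpha$- or $\rho$-coefficient is not maximal

The inequality $\alpha(m)<1/4$ is compatible with $\beta\equiv1$, so this case needs a different argument.

**Theorem 8.** Suppose that $\mathbf X$ is ergodic, the partitions are nested, $d_n$ is nondecreasing and $\log N_n=o(\log n)$.

**(a)** If $\alpha(m)<1/4$ for some $m$, then $\|\widehat Q_n-Q_n\|\to0$ almost surely.

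**(b)** If $\rho(m)<1$ for some $m$, then $\|\widehat Q_n-Q_n\|=O(n^{-c})$ almost surely, for some $c>0$.

The idea for (a) is that a histogram of the past and a histogram of the future must nearly agree at some time scale. The next lemma shows that they can then only be close to their common mean. Its first step uses a standard property of asymptotically invariant sequences (compare [8]).

**Lemma 9.** Suppose that $\mathbf X$ is ergodic and $\alpha(m)<1/4$. For every $\epsilon>0$ there is a constant $C_\epsilon$ with the following property. If $Y^-$ and $Y^+$ are random probability vectors on any finite set, measurable with respect to $\sigma_{-\infty:0}$ and $\sigma_{m:\infty}$ respectively, then
$$\mathbb E\|Y^--\mathbb EY^-\|\le\epsilon+C_\epsilon\big(\mathbb E\|Y^--Y^+\|+\mathbb E\|Y^--Y^-\circ T\|\big).$$

*Proof.* We first claim that for every $\epsilon>0$ there is a $C$ such that
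$$\operatorname{Var}f\le\epsilon+C\big(\mathbb P(f\ne g)+\mathbb P(f\ne f\circ T)\big)\tag{3}$$
for all $\pm1$-valued $f$ and $g$ that are measurable with respect to $\sigma_{-\infty:0}$ and $\sigma_{m:\infty}$ respectively.

If not, there are pairs $(f_j,g_j)$ with $\operatorname{Var}f_j>\epsilon$ for which both probabilities in (3) tend to zero. Pass to a subsequence along which $f_j$ converges weakly in $L^2$. The limit is shift-invariant, so it is a constant $c$, and $c^2\le1-\epsilon$.

By weak convergence, $\mathbb E[Ff_j]\to c\,\mathbb EF$ for every bounded $F$. Given $r$, we can therefore choose $j_1,\dots,j_r$ successively so large that the products $F=\prod_if_{j_i}$ and $G=\prod_ig_{j_i}$ satisfy
$$|\mathbb EF-c^r|\le1/r,\qquad\mathbb P(F\ne G)\le1/r.$$
Then $\operatorname{Cov}(F,G)\ge1-3/r-|c|^r$, which tends to $1$. But $F$ and $G$ are $\pm1$-valued functions of the past and the future, so $\operatorname{Cov}(F,G)\le4\alpha(m)<1$. This contradiction proves (3).

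To pass to vectors, let $\mathcal W$ be the finite set. Take a Poisson process of unit rate on $\mathcal W\times[0,1]$, independent of $\mathbf X$. For a probability vector $y$, let $h(y)$ be $+1$ or $-1$ according as the number of points $(w,s)$ with $s\le y(w)$ is even or odd. The regions for $y$ and $y'$ differ by a set of measure $2\|y-y'\|$. Hence $h(y)\ne h(y')$ with probability
$$\tfrac12\big(1-e^{-4\|y-y'\|}\big),$$
which lies between $\|y-y'\|/3$ and $2\|y-y'\|$.

For each realization of $h$, apply (3) to $f=h(Y^-)$ and $g=h(Y^+)$, and then average over $h$. If $\widetilde Y$ is an independent copy of $Y^-$, then $\operatorname{Var}f=2\mathbb P(h(Y^-)\ne h(\widetilde Y))$ for fixed $h$. The average of the left side of (3) is therefore at least
$$\tfrac23\mathbb E\|Y^--\widetilde Y\|\ge\tfrac23\mathbb E\|Y^--\mathbb EY^-\|.$$
The average of the right side is at most $\epsilon+2C(\mathbb E\|Y^--Y^+\|+\mathbb E\|Y^--Y^-\circ T\|)$. Rescaling $\epsilon$ finishes the proof. ∎

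*Proof of Theorem 8.* Put $n_j=2^{2^j}$ for $j\ge2$. At *level $j$*, we form the words $W_t$ with the partition and block length used at sample size $n_{j+1}$. Suppressing $j$, we write $d$, $N$ and $Q$ for their block length, number of cells and law, and we put $\ell=m+a+2d$. By assumption, $\log N$ and $\ell$ are $o(2^j)$. Define
$$A_k=2^{-k}\sum_{t=1}^{2^k}\delta_{W_t},\qquad A_k'=A_k\circ T^{2^k},$$
so that $A_{k+1}=(A_k+A_k')/2$.

We shall choose an integer $k=k_j\in[2^{j-2},2^{j-1}]$ and set
$$Y_j^-=A_k\circ T^{-(2^k+a+d-1)},\qquad Y_j^+=A_k\circ T^{m+d-2},\qquad D_j^\pm=\|Y_j^\pm-Q\|.$$
Then $Y_j^-$ is $\sigma_{-\infty:0}$-measurable, $Y_j^+$ is $\sigma_{m:\infty}$-measurable, and both have mean $Q$. Comparing the ranges of summation gives
$$\|Y_j^--Y_j^-\circ T\|\le2^{-k},\qquad\|Y_j^+-Y_j^-\circ T^{2^k}\|\le\ell2^{-k}.\tag{4}$$
Both bounds are summable in $j$. The pair $(Y_j^-,Y_j^-\circ T^{2^k})$ has the same law as $(A_k,A_k')$.

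For $n_j\le n<n_{j+1}$, the word used at sample size $n$ is a fixed function of the level-$j$ word. The empirical law of the level-$j$ words over $I_n$ is within $(2^k+2\ell)/n=O(n^{-1/2})$ of $n^{-1}\sum_{t=1}^nY_j^-\circ T^t$. By convexity,
$$\|\widehat Q_n-Q_n\|\le\frac1n\sum_{t=1}^nD_j^-\circ T^t+O(n^{-1/2}),\qquad n_j\le n<n_{j+1}.\tag{5}$$

**Part (a), step 1: choosing the scale.** We use a pigeonhole argument over scales, of the kind familiar from [17]. Let $\operatorname{Ent}$ denote Shannon entropy. Pinsker's inequality gives
$$\operatorname{Ent}(A_{k+1})-\tfrac12\operatorname{Ent}(A_k)-\tfrac12\operatorname{Ent}(A_k')=\tfrac12\mathrm{KL}(A_k\,\|\,A_{k+1})+\tfrac12\mathrm{KL}(A_k'\,\|\,A_{k+1})\ge\tfrac12\|A_k-A_k'\|^2.$$
With $\Delta_k=\|A_k-Q\|$ and $\Delta_k'=\|A_k'-Q\|$, convexity gives
$$\Delta_{k+1}^2\le\tfrac12\big(\Delta_k^2+\Delta_k'^2\big)-\tfrac14(\Delta_k-\Delta_k')^2.$$
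After taking expectations, both inequalities telescope:
$$\sum_k\mathbb E\|A_k-A_k'\|^2\le2\log N,\qquad\sum_k\mathbb E(\Delta_k-\Delta_k')^2\le4.$$
Divide by $2\log N$ and by $4$ respectively, and add. Among the $2^{j-2}$ integers in $[2^{j-2},2^{j-1})$ there is then a $k=k_j$ with
$$\mathbb E\|A_k-A_k'\|^2\le2^{4-j}\log N,\qquad\mathbb E(\Delta_k-\Delta_k')^2\le2^{5-j}.$$
The first bound tends to zero, so (4) and Lemma 9 apply. The second bound has summable square roots, and we use (4) again. This gives
$$\mathbb ED_j^-\to0,\qquad\sum_j\mathbb E|D_j^--D_j^+|<\infty.\tag{6}$$

**Step 2: $D_j^-\to0$ almost surely.** By (4), $\limsup_jD_j^-$ is shift-invariant, so it equals a constant $c$ almost surely. Suppose that $c>0$. Since
$$\int_0^1\mathbb P\big(\{D_j^->s\}\triangle\{D_j^+>s\}\big)\,ds=\mathbb E|D_j^--D_j^+|,$$
(6) provides an $s\in(0,c)$ for which the probabilities in the integrand are summable in $j$.

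For fixed $i$, the probability of $\bigcup_{j=i}^l\{D_j^->s\}$ increases to $1$ as $l$ grows. It does so in steps no larger than $\sup_{j\ge i}\mathbb ED_j^-/s$. Stop at the first $l$ for which it reaches $1/2$, and call the union $F_i$. Let $G_i=\bigcup_{j=i}^l\{D_j^+>s\}$.

As $i\to\infty$, we have $\mathbb P(F_i)\to1/2$ and $\mathbb P(F_i\triangle G_i)\to0$. Hence
$$\mathbb P(F_i\cap G_i)-\mathbb P(F_i)\mathbb P(G_i)\to1/4.$$
Since $F_i\in\sigma_{-\infty:0}$ and $G_i\in\sigma_{m:\infty}$, this contradicts $\alpha(m)<1/4$. So $c=0$.

**Step 3.** By (5) and the ergodic theorem, for every $i$,
$$\limsup_n\|\widehat Q_n-Q_n\|\le\mathbb E\sup_{j\ge i}D_j^-\quad\text{almost surely}.$$
The right side tends to zero as $i\to\infty$, by Step 2 and bounded convergence. This proves (a).

**Part (b).** We use the usual doubling argument for $\rho$-mixing. Put $s_k^2=\sum_w\operatorname{Var}A_k(w)$ and $\theta^2=(1+\rho(m))/2\in[1/2,1)$.

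Replacing $A_k'$ by $A_k'\circ T^\ell$ changes it by at most $2\ell2^{-k}$ in Euclidean norm. It also creates a gap of at least $m$ from the observations used in $A_k$. Therefore
$$s_{k+1}\le\theta s_k+\ell2^{-k}.$$
Since $s_0\le1$, it follows that $s_k\le6\ell\theta^k$.

Take $k_j=2^{j-1}$. By the Cauchy–Schwarz inequality,
$$\mathbb ED_j^-\le3\ell\sqrt N\,\theta^{k_j}\le n_j^{-4c}$$
for some $c\in(0,1/2)$ and all large $j$. The maximal ergodic inequality gives
$$\mathbb P\Big(\sup_n\frac1n\sum_{t=1}^nD_j^-\circ T^t>n_j^{-2c}\Big)\le n_j^{-2c}.$$
These probabilities are summable, and $n_j^{-2c}\le n^{-c}$ when $n<n_{j+1}=n_j^2$. The Borel–Cantelli lemma and (5) prove (b). ∎

## 4. Proofs of consistency

It remains to show that the estimators cannot be too small. For dyadic partitions this observation appears in [10, 19].

**Lemma 10.** Suppose that $\mathbf X$ is ergodic, $(\Pi_n)$ is resolving, $d_n\to\infty$ and $d_n=o(n)$. For each $\gamma\in\{\alpha,\beta,\phi,\rho\}$,
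$$\liminf_n\widehat\gamma_n(a)\ge\gamma(a)\quad\text{almost surely}.$$

*Proof.* Write $\gamma_\tau$ for the corresponding functional of Section 2.2, ignoring $\tau$ for $\alpha$ and $\beta$. It does not increase when maps are applied separately to the two coordinates.

For a measurable map $\kappa$ from $S$ to a finite set and an integer $r\ge1$, let $Q^{\kappa,r}$ be the law of
$$\big((\kappa(X_t))_{-r<t\le0},\ (\kappa(X_t))_{a\le t<a+r}\big).$$
Let $\gamma^{\kappa,r}$ be the coefficient of Definition 1 computed between these two blocks only.

As $\kappa$ and $r$ vary, the events determined by the two blocks form algebras generating $\sigma_{-\infty:0}$ and $\sigma_{a:\infty}$. Approximating events in measure, and functions in $L^2$, gives $\sup_{\kappa,r}\gamma^{\kappa,r}=\gamma(a)$. For $\beta$, the approximation is with respect to the sum of the joint and product laws.

Fix $\epsilon>0$, and choose $\kappa,r$ with $\gamma^{\kappa,r}>\gamma(a)-\epsilon$. There is an $\eta>0$ such that
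$$\gamma_\tau(Q')>\gamma(a)-\epsilon\qquad\text{whenever }\|Q'-Q^{\kappa,r}\|<\eta\text{ and }\tau<\eta.$$
For $\alpha$ and $\beta$ this follows from (1). For $\phi$ and $\rho$, fix a nearly optimal pair of sets or bounded functions and use continuity. Their denominators are positive under $Q^{\kappa,r}$.

Apply Definition 2 to the level sets of $\kappa$. We obtain a set $R$ with $2r\,\mathbb P(X_0\in R)<\eta$ and, for large $n$, maps $\kappa_n$ that are constant on the bins of $\Pi_n$ and equal $\kappa$ outside $R$.

Let $Q_n'$ be the empirical law over $I_n$ of the two $r$-blocks coded by $\kappa_n$. Once $d_n\ge r$, we have $\widehat\gamma_n(a)\ge\gamma_{\tau_n}(Q_n')$. The codings by $\kappa_n$ and $\kappa$ agree unless one of the $2r$ observations falls in the fixed set $R$. The ergodic theorem therefore gives
$$\limsup_n\|Q_n'-Q^{\kappa,r}\|\le2r\,\mathbb P(X_0\in R)<\eta.$$
So $\widehat\gamma_n(a)>\gamma(a)-\epsilon$ eventually, almost surely. Let $\epsilon\to0$ along a sequence. ∎

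*Proof of Theorem 3(a).* If $\beta(a)=1$, Lemma 10 suffices, since $\widehat\beta_n(a)\le1$. Otherwise Theorem 5 applies. Because $\beta(Q_n)\le\beta(a)$, (1) gives
$$\widehat\beta_n(a)\le\beta(a)+3\|\widehat Q_n-Q_n\|=\beta(a)+o(1)$$
almost surely. Together with Lemma 10, this proves convergence.

The functions $a\mapsto\min_{b\le a}\widehat\beta_n(b)$ are nonnegative and nonincreasing, and almost surely they converge pointwise to $\beta$. If $\beta(a)\to0$, such convergence is uniform. ∎

*Proof of Theorem 4.* Each estimator is bounded by the largest possible value of its coefficient. By Lemma 10, we need only bound the upper limit when the coefficient is below that value.

**The coefficient $\phi$.** Suppose that $\phi(a)<1$. Then $\beta(a)<1$, so $\|\widehat Q_n^+-Q_n^+\|\to0$ by Theorem 5.

Apply Lemma 6 to $Z_t=\delta_{W_t}$ for $t\in I_n$, with $L=a+d_n=O(\log n)$ and $c_w=1$. Almost surely,
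$$e_n:=\Big\|\widehat Q_n-\frac1{|I_n|}\sum_{t\in I_n}\mathbb E[\delta_{W_t}\mid\mathcal F_t]\Big\|=O\Big(\sqrt{\frac{(N_n+\log n)\log n}n}\Big)=o(\tau_n).$$
The word $U_t$ is $\mathcal F_t$-measurable, and $|\mathbb P(V_t\in B\mid\mathcal F_t)-Q_n^+(B)|\le\phi(a)$ almost surely. Hence for all $A$ and $B$,
$$|\widehat Q_n(A\times B)-\widehat Q_n^-(A)Q_n^+(B)|\le\phi(a)\widehat Q_n^-(A)+e_n.$$
Dividing by $\widehat Q_n^-(A)\ge\tau_n$ gives
$$\widehat\phi_n(a)\le\phi(a)+e_n/\tau_n+\|\widehat Q_n^+-Q_n^+\|=\phi(a)+o(1).$$

**The coefficient $\alpha$.** If $\alpha(a)<1/4$, then Theorem 8(a) and (1) give $\widehat\alpha_n(a)\le\alpha(Q_n)+o(1)\le\alpha(a)+o(1)$.

**The coefficient $\rho$.** If $\rho(a)<1$, Theorem 8(b) gives $e_n':=6\|\widehat Q_n-Q_n\|=o(\tau_n)$. For functions bounded by one, variances and covariances under $\widehat Q_n$ and $Q_n$ differ by at most $e_n'$. Once $e_n'\le\tau_n$,
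$$\operatorname{Cov}_{\widehat Q_n}(f,g)\le\rho(a)\sqrt{(\operatorname{Var}_{\widehat Q_n}f+\tau_n)(\operatorname{Var}_{\widehat Q_n}g+\tau_n)}+e_n'.$$
So $\widehat\rho_n(a)\le\rho(a)+e_n'/\tau_n=\rho(a)+o(1)$. ∎

## 5. Limits shown by examples

### 5.1 The conditions on the grid are necessary

We use the Lovász local lemma in the following form [1, Chapter 5]. Suppose that each of $J$ events is mutually independent of all but at most $D$ of the others, and has probability at most $x(1-x)^D$, where $0\le x<1$. Then with probability at least $(1-x)^J$, none of them occurs.

*Proof of Theorem 3(b).* Throughout, $a=1$. We give one example for each condition in (2).

**Too many cells.** Suppose that $N_n\ge cn$ along a subsequence, where $0<c\le1$. Let the $X_t$ be independent and uniform, so that $\beta(1)=0$. Put
$$M=\min(K_n^{d_n},\lceil\sqrt n\rceil),\qquad r=\min(d_n,\lceil\log_2n\rceil).$$
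Then $M^2\ge cn$ and $K_n^r\ge M$. Divide the strings of $r$ bins into $M$ groups of nearly equal size, so that each group has probability at most $2/M$. Replace $U_t$ by the group of its last $r$ entries, and $V_t$ by the group of its first $r$ entries. This can only decrease the estimator.

Let $Q$ and $\widehat Q$ be the true and empirical laws of the new pairs. Then $Q=Q^-\otimes Q^+$, and every cell has $Q(w)\le4/(cn)$. Each pair is jointly independent of the pairs at distance $2r$ or more. A variance bound and the Cauchy–Schwarz inequality give
$$\mathbb E\|\widehat Q^\pm-Q^\pm\|\le\sqrt{rM/|I_n|}\to0.$$
For large $n$, the local lemma applies to the occurrences of $w$, with $D=4r$ and $x=2Q(w)$. It gives $\mathbb P(\widehat Q(w)=0)\ge(1-8/(cn))^n$.

Now $\|\widehat Q-Q\|$ is at least the $Q$-mass of the empty cells. So along the subsequence,
$$\mathbb E\widehat\beta_n(1)\ge\mathbb E\|\widehat Q-Q\|-\mathbb E\|\widehat Q^--Q^-\|-\mathbb E\|\widehat Q^+-Q^+\|\ge e^{-8/c}-o(1).$$
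Consistency therefore requires $N_n=h_n^{-2qd_n}=o(n)$.

**Bins that stay wide.** Suppose that $h_n=h$ along a subsequence. Take a mixing two-state Markov chain that is not independent and has both states inside one bin. Then $\beta(1)>0$, but $\widehat\beta_n(1)=0$ along the subsequence.

**Blocks that stay short.** Suppose that $d_n=d$ along a subsequence. Interleave $2d$ independent copies of the same chain. The result is stationary and $\beta$-mixing with $\beta(1)>0$, but any $2d$ consecutive observations are independent. Thus $\beta(Q_n)=0$ along the subsequence. We already know that $N_n=o(n)$, so Theorem 5 and (1) give $\widehat\beta_n(1)\to0$ along it. ∎

### 5.2 There is no rate

No estimator attains a universal rate, even on Markov chains that forget their past in two steps. The proof follows Devroye's randomization method [5].

**Proposition 11.** Let $b_n=b_n(\mathbf X_{1:n})$ be any statistics on a countably infinite state space, and let $r_n\downarrow0$. There is a stationary Markov chain with $\beta(2)=0$ for which
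$$\limsup_n\mathbb P\big(|b_n-\beta(1)|>r_n\big)\ge1/4.$$

*Proof.* Identify the state space with $\mathbb N^2\times\{0,1\}^2$. Choose $n_1<n_2<\cdots$ with $r_{n_k}<2^{-k-2}$. Let $\omega_t=(k_t,i_t,\zeta_t)$ be independent triples. Here $\mathbb P(k_t=k)=2^{-k}$, the index $i_t$ is uniform on $\{1,\dots,n_{k_t}^2\}$ given $k_t$, and $\zeta_t$ is an independent fair bit.

A parameter $\vartheta$ consists of bits $s_k$ and $e_{k,i}$. If $s_{k_{t-1}}=1$, let
$$\chi_t=\zeta_{t-1}+e_{k_{t-1},i_{t-1}}\pmod 2.$$
Otherwise let $\chi_t$ be a fresh fair bit. Then $X_t=(\omega_t,\chi_t)$ is a stationary Markov chain with $\beta(2)=0$. The bit $\chi_t$ is marginally fair, so
$$\beta(1)=\tfrac12\sum_ks_k2^{-k}.$$

Now draw all the bits of $\vartheta$ independently and fairly, and fix $k$. With probability at least $1/2$, no pair $(k,i)$ occurs twice among $\omega_0,\dots,\omega_{n_k-1}$. Condition on such a sequence $(\omega_t)$ and on all $s_j$ with $j\ne k$. The sample $\mathbf X_{1:n_k}$ is then independent of $s_k$.

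The two remaining values of $\beta(1)$ differ by $2^{-k-1}$. So $|b_{n_k}-\beta(1)|\ge2^{-k-2}$ with conditional probability at least $1/2$, and with overall probability at least $1/4$. By the reverse Fatou lemma, the upper limit in $k$ of this error probability is at least $1/4$ for some fixed $\vartheta$. ∎

### 5.3 Uniformity in the lag cannot be universal

The uniform statement in Theorem 3(a) does not extend to all ergodic processes. We use a category argument, in the spirit of the topological criteria of [4, 14].

**Proposition 12.** No statistics converge in probability to $\beta(\infty)=\lim_a\beta(a)$ for every binary stationary ergodic process. Consequently, no estimators $b_n(a)$ satisfy $\sup_a|b_n(a)-\beta(a)|\to0$ in probability for all such processes.

*Proof.* In the weak topology, the ergodic laws form a $G_\delta$ subset of the compact metrizable space of stationary laws [15]. They therefore form a Polish space.

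Suppose that such statistics exist, and truncate them to $[0,1]$. Their expectations are continuous functions of the law and converge pointwise to $\beta(\infty)$. By Baire's theorem, $\beta(\infty)$ then has a point of continuity.

However, finite-order Markov chains with positive transition probabilities are dense, and have $\beta(\infty)=0$. Periodic processes with least period $p\ge2$ are also dense: repeat a long typical word followed by $01$. These have $\beta(\infty)=1-1/p\ge1/2$. So there is no point of continuity.

Finally, if $b_n(\cdot)$ were uniformly consistent, then $b_n(n)$ would converge to $\beta(\infty)$. ∎

## 6. Discussion

At any fixed lag, one trajectory of an ergodic process is enough to estimate all four coefficients consistently. For $\beta$, the histogram may have as many cells as independent data would permit. Dependence affects how long one must wait for an accurate answer, but it does not affect which regular grids are universally consistent. Proposition 11 shows that any bound on the waiting time needs further structure, such as that assumed in [7, 18].

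We have proved the growth condition to be sharp only for $\beta$. We do not know whether $\log N_n=o(\log n)$ is necessary for $\alpha$ or $\rho$, or whether nested partitions are needed there.

Computation also separates the coefficients. The estimate $\widehat\beta_n(a)$ is the sum of $(\widehat Q_n(u,v)-\widehat Q_n^-(u)\widehat Q_n^+(v))_+$ over the occupied cells, of which there are at most $n$. The other three estimators require optimization over sets or functions. Efficient versions of them, and a data-driven choice of bins that keeps universal consistency, would be useful.
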